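\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,cite}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\qed}{{\hfill\rule{4pt}{7pt}}}
\def\pf{\noindent {\it Proof.} }
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf \large A Recursive Bijection between

Permutations and Increasing Trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
In this paper, we give a short bijective proof of the theorem of Chen and Fu that permutations of $[n]=\{1,2,\ldots,n\}$ with $k$ exterior peaks are equinumerous with increasing trees on $[n]$ having $2k+1$ vertices of even degree. The bijection is the classical one, which cuts a permutation at its least entry, with a single change: the left factor is complemented. It is verified by counting monotone runs, with no case analysis. We also recover the refinements concerning up-down runs, the positions of peaks and valleys, and alternating permutations.

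\section{Introduction}

Let $\sigma=\sigma_1\sigma_2\cdots\sigma_n$ be a permutation of $[n]$, and put $\sigma_0=0$. An index $1\leq i\leq n-1$ is an exterior peak of $\sigma$, also called a left peak, if $\sigma_{i-1}<\sigma_i>\sigma_{i+1}$. By an increasing tree on $[n]$ we mean an unordered tree on the vertices $0,1,\ldots,n$, rooted at $0$, in which every child is larger than its parent. The degree of a vertex is its number of children. Chen and Fu \cite[Theorem 5.1]{CF17} proved the following theorem, both by computation and by a bijection.

\begin{thm}[Chen and Fu]\label{main}
There is a bijection from permutations of $[n]$ to increasing trees on $[n]$ under which a permutation with $k$ exterior peaks goes to a tree with $2k+1$ vertices of even degree.
\end{thm}

We know of three earlier proofs. The grammatical proof in \cite{CF17} labels both structures and examines each way of inserting $n+1$, to show that both are generated by the grammar $x\rightarrow xy$, $y\rightarrow x^2$. It gives the equality of the two numbers, but no explicit map. The combinatorial proof in \cite{CF17} extends a construction of Kuznetsov, Pak and Postnikov \cite{KPP} and builds a forest from the code of a permutation. It needs a lemma with four cases to show that the map is defined, a second lemma for the root, and a separate construction of the inverse. Later, Chen and Fu \cite{CF23} found a grammar assisted bijection, which inserts the entries one at a time and rests on a labeling theorem and a reflection principle. This is the bijection to which the recent survey of Chen \cite{Chen26} refers.

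We shall show that one formula suffices. Write a word as $\alpha m\beta$, where $m$ is its least entry, and assign to it the forest
\[
\varphi(\alpha m\beta)=\varphi(\alpha^c)\cup m[\varphi(\beta)].
\]
Here $\alpha^c$ is the complement of $\alpha$, and $m[F]$ is the tree obtained by placing $m$ above the forest $F$. Invertibility can be read off from the formula, and the statistic is accounted for by splitting the runs of the word at $m$. No grammar, code, labeling or analysis of insertions is required.

The ingredients have precedents. Without the complement, $\varphi$ is the classical correspondence described in Stanley \cite[Section 1.5]{Stanley}. Complementing a factor within a recursion is a familiar device for alternating permutations, see Donaghey \cite{Donaghey} and, for a recent use, Chen, Jin and Ma \cite{CJM}. Closest to our argument are Sections 2 and 3 of \cite{CF23}, where permutations are cut at their least or greatest entries to explain convolution and exponential formulas for peaks and runs. In particular, identity \eqref{split} below is, up to symmetry, one step of the $AL$-decomposition given there. Our contribution is to observe that iterating this step yields the bijection of Theorem \ref{main}. We have not found this proof in the literature.

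This paper is organized as follows. In Section 2, we define the bijection and prove Theorem \ref{main} from first principles. Section 3, which is not needed for that proof, derives the further properties enjoyed by the bijections in \cite{CF17,CF23}.

\section{Exterior Peaks and Vertices of Even Degree}

A word on a finite set $S$ of positive integers is a linear arrangement of $S$. The complement $w^c$ of a word $w$ is the word on the same set obtained by exchanging the $i$-th smallest entry with the $i$-th largest, for every $i$. For example, $(2745)^c=7254$.

A forest on $S$ is a set of unordered rooted trees whose vertex sets partition $S$, and in which every child is larger than its parent. If $m$ is smaller than all vertices of a forest $F$, let $m[F]$ be the tree with root $m$ whose subtrees are the trees of $F$.

We now define a map $\varphi$ from words on $S$ to forests on $S$. The empty word goes to the empty forest. Any other word is uniquely of the form $\alpha m\beta$ with $m=\min S$, and we set
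\begin{equation}\label{def}
\varphi(\alpha m\beta)=\varphi(\alpha^c)\cup m[\varphi(\beta)].
\end{equation}
For a permutation $\sigma$ of $[n]$, let $\Phi(\sigma)=0[\varphi(\sigma)]$.

For example, take $\sigma=5346721$. The successive cuts are listed below, each row starting from the word $\alpha^c$ of the previous row. They produce the tree on the right.

\begin{center}
\begin{minipage}{0.56\textwidth}
\centering
\begin{tabular}{|l|l|c|l|l|}
\hline
word & $\alpha$ & $m$ & $\beta$ & $\alpha^c$\\ \hline
$5346721$ & $534672$ & $1$ & $\emptyset$ & $465327$\\ \hline
$465327$ & $4653$ & $2$ & $7$ & $5346$\\ \hline
$5346$ & $5$ & $3$ & $46$ & $5$\\ \hline
$5$ & $\emptyset$ & $5$ & $\emptyset$ & $\emptyset$\\ \hline
\end{tabular}
\end{minipage}
\begin{minipage}{0.36\textwidth}
\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=1.5pt},
  level distance=9mm,sibling distance=10mm]
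\node {$0$}
  child {node {$1$}}
  child {node {$2$} child {node {$7$}}}
  child {node {$3$} child {node {$4$} child {node {$6$}}}}
  child {node {$5$}};
\end{tikzpicture}
\end{minipage}
\end{center}
Here $\sigma$ has two exterior peaks, and $\Phi(\sigma)$ has five vertices of even degree, namely $0,1,5,6,7$.

Let $e(F)$ be the number of vertices of even degree in a tree or forest $F$. We allow a word to be preceded by $0$ or followed by $\infty$. A run of such a sequence $u$ is a maximal increasing or decreasing segment with at least two entries, and $r(u)$ denotes the number of runs. Thus $5346721\infty$ has the four runs $53$, $3467$, $721$, $1\infty$, while a single entry has none. Finally, let $\langle j\rangle$ denote the odd one of the two integers $j$ and $j+1$. The following lemma says that adding a root to a forest has the same effect as adding $0$ to a word.

\begin{lem}\label{odd}
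For any tree $m[F]$ and any word $w$, we have
\[
e(m[F])=\langle e(F)\rangle,\qquad r(0w\infty)=\langle r(w\infty)\rangle.
\]
\end{lem}

\pf Adding the root increases $e$ by $0$ or $1$, and adding the entry $0$ increases $r$ by $0$ or $1$. So it suffices to see that both left hand sides are odd. In a tree with $N$ vertices, the numbers $\deg(v)+1$ add up to $2N-1$, so an odd number of them are odd. The runs of $0w\infty$ go up and down alternately, and the first and the last go up. \qed

\medskip
\noindent{\it Combinatorial Proof of Theorem \ref{main}.}
We prove by induction on $|S|$ that $\varphi$ is a bijection from words on $S$ to forests on $S$, and that
\begin{equation}\label{key}
e(\varphi(w))=r(w\infty).
\end{equation}
For $S=\emptyset$ this is clear, both sides being $0$. Let $S\neq\emptyset$ and $m=\min S$.

Since $m$ is a root of every forest on $S$, such a forest is uniquely of the form $F'\cup m[F'']$, where $F'$ and $F''$ are forests on complementary subsets of $S\setminus\{m\}$. By induction, it has exactly one preimage $\alpha m\beta$, given by $\alpha=(\varphi^{-1}(F'))^c$ and $\beta=\varphi^{-1}(F'')$.

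Next, let $w=\alpha m\beta$. The least entry $m$ cannot lie in the interior of a run, so $r(w\infty)=r(\alpha m)+r(m\beta\infty)$. The entries of $\alpha m$ and $\alpha^c\infty$ are in opposite relative order, and those of $m\beta\infty$ and $0\beta\infty$ are in the same relative order. Hence
\begin{equation}\label{split}
r(w\infty)=r(\alpha^c\infty)+r(0\beta\infty).
\end{equation}
By \eqref{def} and Lemma \ref{odd}, the two sides of \eqref{key} obey the same recursion:
\begin{align*}
e(\varphi(w))&=e(\varphi(\alpha^c))+\langle e(\varphi(\beta))\rangle,\\[3pt]
r(w\infty)&=r(\alpha^c\infty)+\langle r(\beta\infty)\rangle.
\end{align*}
This completes the induction.

It follows that $\Phi$ is a bijection, and by \eqref{key} and Lemma \ref{odd},
\begin{equation}\label{tree}
e(\Phi(\sigma))=r(0\sigma\infty).
\end{equation}
The decreasing runs of $0\sigma\infty$ start precisely at the exterior peaks of $\sigma$. If there are $k$ of them, they alternate with $k+1$ increasing runs, and so $e(\Phi(\sigma))=2k+1$. \qed

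\section{Up-down Runs and Alternating Permutations}

In this section, we show that \eqref{key} holds position by position, and deduce the known refinements of Theorem \ref{main}.

Call two adjacent entries of a sequence $u$ a step. Label a step by $x$ if it is the last step of its run, and by $y$ otherwise. Let $R(u)$ be the string of labels, read from left to right. For a forest $F$, label a vertex by $x$ if its degree is even, and by $y$ otherwise. Let $P(F)$ be the string of labels read in preorder, where the roots, and the children of each vertex, are taken in decreasing order. For the example in Section 2, the preorder is $5,3,4,6,2,7,1$, and
\[
P(\varphi(5346721))=xyyxyxx=R(5346721\infty).
\]

\begin{prop}\label{refined}
For every word $w$, we have $P(\varphi(w))=R(w\infty)$.
\end{prop}

\pf We use induction on the length, the empty word being trivial. Let $w=\alpha m\beta$. The tree with root $m$ is read last, and the argument for \eqref{split} applies to the labels of the steps. Therefore
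\begin{align*}
P(\varphi(w))&=P(\varphi(\alpha^c))\,a\,P(\varphi(\beta)),\\[3pt]
R(w\infty)&=R(\alpha^c\infty)\,b\,R(\beta\infty),
\end{align*}
where $a$ is the label of the vertex $m$ and $b$ is the label of the step starting at $m$. By induction, the two strings agree except possibly at this one place. By \eqref{key}, they contain equally many letters $x$. Thus $a=b$. \qed

\medskip
To match the conventions of \cite{CF17,CF23}, let $\sigma^*$ be the reverse of $\sigma^c$, and define the bijection $\Psi(\sigma)=\Phi(\sigma^*)$. The up-down runs of $\sigma$ are the runs of $0\sigma$. A valley of $\sigma$ is an index $2\leq i\leq n-1$ with $\sigma_{i-1}>\sigma_i<\sigma_{i+1}$.

\begin{cor}\label{cor}
Let $\sigma$ be a permutation of $[n]$ with $k$ exterior peaks, where $n\geq1$. Let $v_1,\ldots,v_n$ be the nonroot vertices of $\Psi(\sigma)$ in postorder, with children taken in increasing order. Then the following hold.
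\begin{enumerate}
\item[{\rm (1)}] The tree $\Psi(\sigma)$ has $2k+1$ vertices of even degree.
\item[{\rm (2)}] The vertex $v_i$ has even degree if and only if $i=1$, or $i-1$ is an exterior peak or a valley of $\sigma$.
\item[{\rm (3)}] The number of nonroot vertices of even degree in $\Psi(\sigma)$ is the number of up-down runs of $\sigma$.
\item[{\rm (4)}] All nonroot vertices of $\Psi(\sigma)$ have even degree if and only if $\sigma_1>\sigma_2<\sigma_3>\cdots$.
\end{enumerate}
\end{cor}

\pf Reading $0\sigma^*\infty$ backwards and reversing the order of the values gives $0\sigma\infty$. These two sequences have equally many runs, so (1) follows from \eqref{tree}. The same operation turns $\sigma^*\infty$ into $0\sigma$, and turns last steps of runs into first steps of runs. Moreover, $v_n,\ldots,v_1$ is the preorder used to define $P(\varphi(\sigma^*))$. By Proposition \ref{refined}, $v_i$ has even degree exactly when the step $\sigma_{i-1}\sigma_i$ begins a run of $0\sigma$. This gives (2) and (3). Finally, every step of $0\sigma$ begins a run if and only if $0<\sigma_1>\sigma_2<\cdots$, which gives (4). \qed

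\medskip
Property (2) was obtained for the bijection of \cite{CF17} in the proof of Lemma 5.3 there. Property (3) gives Theorem 5.1 of \cite{CF23}. Property (4) gives the theorem of Kuznetsov, Pak and Postnikov \cite{KPP} that alternating permutations and even increasing trees are equinumerous.

\end{document}
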